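\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Small Cohen-Macaulay modules and algebras]
{On an elementary construction of local rings without small Cohen-Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

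\begin{abstract}
Shimomoto and Tavanfar constructed completed section rings of mixed characteristic which are normal and have a small Cohen-Macaulay module, but no small Cohen-Macaulay algebra. We deduce their theorem, for every prime $p$ and every dimension $d\ge4$, from four polynomial identities and the trace of a linear operator. Neither deformation theory nor higher cohomology of any kind is used. By a separate argument with norms, we also obtain a three-dimensional example in mixed characteristic, which answers a question of theirs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(R,\fm)$ be a Noetherian local ring. A finitely generated $R$-module $M\neq0$ of depth $\dim(R)$ is called a \textit{small Cohen-Macaulay module}. Equivalently, one system of parameters of $R$, and then every one, is a regular sequence on $M$ (\cite[Theorem 2.1.2]{BH}). A \textit{small Cohen-Macaulay algebra} is a commutative $R$-algebra whose underlying module has this property.

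Hochster conjectured that small Cohen-Macaulay modules exist over all complete local rings. Counterexamples have recently been announced in characteristic zero (\cite{Chen}, \cite{OpenAI}; see the survey \cite{Anghel}), and in mixed characteristic from dimension four on (\cite{AnghelChindea}). The subject of this note is the gap between modules and algebras, which is exhibited by the following theorem.

\begin{theorem}[Shimomoto-Tavanfar; see {\cite[Theorem 1.3]{ST}}]
\label{main}
Let $(V,\pi,k)$ be any complete discrete valuation ring of characteristic zero whose residue field $k$ is algebraically closed of characteristic $p>0$, and let $d\ge4$. There exist a flat surjective projective morphism $h:\cX\to\Spec(V)$ and an ample line bundle $\cL$ on $\cX$, with closed fiber $(X,L)$, whose section rings
$$
R(\cX,\cL)=\bigoplus_{n\ge0}H^0(\cX,\cL^n),\qquad R(X,L)=\bigoplus_{n\ge0}H^0(X,L^n)
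$$
have the following properties.
\begin{enumerate}
\item The completion $R$ of $R(\cX,\cL)$ at $(\pi)+R(\cX,\cL)_+$ is a $d$-dimensional normal local domain of mixed characteristic with residue field $k$.
\item $R$ has a small Cohen-Macaulay module.
\item $R$ has no small Cohen-Macaulay algebra.
\item $R(\cX,\cL)$ deforms $R(X,L)$: it is flat over $V$, and $R(\cX,\cL)/(\pi)\cong R(X,L)$ as graded rings.
\end{enumerate}
\end{theorem}

The proofs in \cite{ST} lift a polarized $K3$ surface or Abelian variety to a suitable $V$, using theorems of Deligne and Norman. They then apply to the closed fiber Bhatt's obstruction \cite{Bhatt}, which comes from rigid cohomology.

The shortest route known to us, and the work closest to ours, is the folklore example recorded in \cite[Example 3.1]{ST} and extended in \cite[Theorem 1.4]{ST}, following Heitmann \cite{Heitmann}. It is the Rees algebra of a cubic cone or, equivalently, the Segre product of that cone with a polynomial ring in two variables. The treatment in \cite{ST} finds the module by computing the cohomology of all twists of a line bundle, using the K\"unneth formula and Serre duality. It shows that the ring is not Cohen-Macaulay by the Goto-Watanabe formula \cite{GW}, passes to the completion by excellence, inverts $p$, and applies the normalized trace.

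We keep this ring, its module (cf.\ \cite[Example 5.9]{Hochster}) and the idea of taking a trace. The simplification comes from expanding the ring and the module in the basis $1,z,z^2$ supplied by a monic cubic equation. Three identities then show that the module is \emph{free} over a Noether normalization, with an explicit basis of six elements. A fourth identity, the known relation on parameters found in \cite[Example 5.2]{SS}, excludes small algebras by inspection of a single coefficient. All the cohomological computations disappear, and the argument is the same for every $V$, ramified or not, including $p=2$ and $p=3$. In place of excellence we use the following classical fact.

\begin{theorem}[Krull; see {\cite[Chapter VIII, \S1]{ZS}}]
\label{Krull}
If $(R,\fm)$ is a Noetherian local ring and $\gr_\fm(R)$ is a normal domain, then $R$ is a normal domain.
\end{theorem}

Section \ref{SectionMain} contains the whole proof of Theorem \ref{main}. Section \ref{SectionThree} is a supplement on which that proof does not depend. The method of \cite{ST} yields the additional information that $R/\pi R$ has no small Cohen-Macaulay algebra. We recover this without rigid cohomology, and the same argument gives a negative answer to \cite[Problem 1]{ST}, which asks whether small Cohen-Macaulay algebras always exist over three-dimensional complete normal local domains of mixed characteristic.

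\begin{theorem}
\label{three}
For $d=4$, the ring $R$ of Theorem \ref{main} and an element $c\in\fm$ can be chosen so that each of $R/(\pi)$ and $R/(\pi-c)$ is a three-dimensional complete normal local domain with a small Cohen-Macaulay module and no small Cohen-Macaulay algebra. The first ring has characteristic $p$ and the second has mixed characteristic.
\end{theorem}

\section{Constructing the examples from a cubic equation}
\label{SectionMain}

\subsection{Three free modules}

Let $\bu=u_1,\ldots,u_{d-4}$ be variables; they serve only to raise the dimension. In the polynomial ring $Q:=V[x,y,s,t,\bu]$, give $x,y$ \textit{weight} $1$, give $s,t$ weight $-1$, and give the $u_i$ weight $0$. Write $Q_j$ for the part of weight $j$, and put
$$
a:=xs,\qquad b:=yt,\qquad c:=xt+ys,\qquad \Lambda:=V[a,b,c,\bu]\subseteq Q_0.
$$
The next lemma gives bases for the familiar rank one Cohen-Macaulay modules over the quadric cone $Q_0$.

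\begin{lemma}
\label{free}
Every $Q_j$ is a finite $\Lambda$-module, the elements $a,b,c,\bu$ are algebraically independent over $V$, and
$$
Q_1=\Lambda x\oplus\Lambda y,\qquad Q_0=\Lambda\oplus\Lambda xt,\qquad Q_{-1}=\Lambda s\oplus\Lambda t.
$$
\end{lemma}

\begin{proof}
Put $e:=xt$. Looking at monomials, we have $Q_0=V[xs,xt,ys,yt,\bu]=\Lambda[e]$, and $Q_j$ is generated over $Q_0$ by the monomials of degree $|j|$ in $x,y$ (if $j\ge0$) or in $s,t$ (if $j\le0$). The identities
$$
e^2=ce-ab,\qquad ex=cx-ay,\qquad ey=bx
$$
give $Q_0=\Lambda+\Lambda e$ and $Q_1=\Lambda x+\Lambda y$. In particular, every $Q_j$ is finite over $\Lambda$. As $Q_0$ contains the algebraically independent elements $xs,xt,ys,\bu$, the elements $a,b,c,\bu$ are algebraically independent too.

The involution $x\leftrightarrow s$, $y\leftrightarrow t$ fixes $\Lambda$ pointwise, but moves $e$ and $x/y$. So neither of these lies in $\Frac(\Lambda)$, and both sums are direct. The same involution carries $Q_1$ onto $Q_{-1}$.
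\end{proof}

\subsection{The ring and its module}

Choose a cubic form $f\in V[x,y,z]$, monic in $z$, whose reduction $\overline f$ defines a smooth curve $E\subset\mathbf{P}^2_k$. For instance, take $z^3+x^3+y^3$ if $p\ne3$, and $z^3-x^2z-xy^2$ if $p=3$. Give $z$ weight $1$ and set
$$
B:=Q[z]/(f)=Q\oplus Qz\oplus Qz^2.
$$
The ring and the module are the parts of $B$ of weights $0$ and $1$:
\begin{equation}
\label{decomposition}
S:=B_0=Q_0\oplus Q_{-1}z\oplus Q_{-2}z^2,\qquad
M:=B_1=Q_1\oplus Q_0z\oplus Q_{-1}z^2.
\end{equation}
We also assign \textit{degree} $1$ to $x,y,z,\bu$ and degree $0$ to $s,t$. Then
$$
S=V[xs,xt,ys,yt,zs,zt,\bu]=\bigoplus_{i\ge0}S_{[i]}
$$
is generated in degree one over $S_{[0]}=V$, and each $S_{[i]}$ is a finite free $V$-module. Let $(R,\fm,k)$ be the completion of $S$ at $\fM:=(\pi)+S_+$, and put $\overline S:=S/\pi S$.

\begin{proof}[Proof of Theorem \ref{main}]
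\textbf{Step 1: $R$ is a normal domain.}
The two-dimensional hypersurface $A:=k[x,y,z]/(\overline f)$ is a domain which is singular only at the origin, so it is normal. Hence $B/\pi B=A[s,t,\bu]$ is a normal domain, and so is its weight zero part $\overline S=(B/\pi B)\cap\Frac(\overline S)$. From $\fM^n=\bigoplus_i\pi^{\max(n-i,0)}S_{[i]}$ we read off
\begin{equation}
\label{graded}
R=\prod_{i\ge0}S_{[i]}\qquad\text{and}\qquad\gr_\fm(R)=\overline S[\Pi],
\end{equation}
where the variable $\Pi$ is the initial form of $\pi$. By Theorem \ref{Krull}, $R$ is a normal domain. It contains $V$, so it has mixed characteristic.

\smallskip
\textbf{Step 2: $R$ has a small Cohen-Macaulay module.}
By \eqref{decomposition} and Lemma \ref{free}, $S$ is finite over $\Lambda$, and the $S$-module $M$ is free over $\Lambda$ with basis
$$
x,\quad y,\quad z,\quad xtz,\quad sz^2,\quad tz^2.
$$
The homogeneous ideal $(a,b,c,\bu,\pi)S$ has finite colength, so it is $\fM$-primary. Therefore $R=S\otimes_\Lambda\widehat\Lambda$ is a finite extension of $\widehat\Lambda:=V[[a,b,c,\bu]]$. Thus $\dim(R)=d$, and $a,b,c,\bu,\pi$ is a system of parameters. It is a regular sequence on $\widehat M:=M\otimes_SR\cong\widehat\Lambda^{\oplus6}$.

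\smallskip
\textbf{Step 3: $R$ has no small Cohen-Macaulay algebra.}
Suppose that $T$ is one. Then $a,b,c$ is a regular sequence on $T$. The element $w:=stz^2\in S_{[2]}$ satisfies
\begin{equation}
\label{relation}
c\cdot w=a\cdot t^2z^2+b\cdot s^2z^2
\end{equation}
in $S$, whence $w\in(a,b)T$.

Let $K:=\Frac(R)$. Since $T$ has dimension $d$, the integer $N:=\dim_K(T\otimes_RK)$ is positive. For $\theta\in T$, let $\tau(\theta)\in K$ be the trace of multiplication by $\theta$ on $T\otimes_RK$. The eigenvalues of this operator are integral over the normal domain $R$, so $\tau(\theta)\in R$. Applying the $R$-linear map $\tau:T\to R$ to $w\in(a,b)T$ gives $Nw\in(a,b)R$. Taking the component of degree two in \eqref{graded}, we get
$$
Nstz^2\in(a,b)S\subseteq(x,y)B.
$$
The coefficient of $z^2$ now yields $Nst\in(x,y)Q$. This is false, because $N\neq0$ in $V$.

\smallskip
\textbf{Step 4: $S$ and $\overline S$ are the section rings.}
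Let $\cX:=\Proj(S)$ and $\cL:=\cO_\cX(1)$. Then $\cL$ is ample, and $h:\cX\to\Spec(V)$ is flat and projective with nonempty closed fiber $X=\Proj(\overline S)$, hence surjective. As $S$ is a domain, restricting sections to the charts $a\ne0$ and $b\ne0$ gives
$$
S\subseteq R(\cX,\cL)\subseteq S[1/a]\cap S[1/b].
$$
The coprime monomials $a,b$ form a regular sequence on $Q$, hence on the free $Q$-module $B$, hence on its direct summand $S$. So the intersection is $S$, and $R(\cX,\cL)=S$. The same argument over $k$ gives
\begin{equation}
\label{intersection}
\overline S=R(X,L)=\overline S[1/a]\cap\overline S[1/b].
\end{equation}
Since $S$ is free over $V$ and $S/\pi S=\overline S$, the proof is complete.
\end{proof}

\begin{remark}
For $d=4$, the scheme $\cX$ is the product of a smooth cubic with $\mathbf{P}^1_V$. For $d>4$ it is a cone over this product. Smoothness of $h$ is not part of Theorem \ref{main}, but it can be had in every dimension, as follows.

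Omit $\bu$ and replace $s,t$ with $s_0,\ldots,s_m$, where $m=d-3$, so that $\cX$ is the product of the cubic with $\mathbf{P}^m_V$. Now $Q_0$ is defined by the $2\times2$ minors of a generic $2\times(m+1)$ matrix, so it is Cohen-Macaulay of dimension $d$ (\cite[Theorem 7.3.1]{BH}). Its quotients by the ideals $s_0Q_1$ and $xQ_{-1}$ are Cohen-Macaulay of dimension $d-1$: the first is the same ring with one column fewer, and the second is a polynomial ring. By the depth lemma, $Q_1$ and $Q_{-1}$ have depth $d$, and by \eqref{decomposition} so does $M$.

A product of polynomials over a field vanishes only if a factor does. Hence $\pi$ and the $m+2$ coefficients of $(x+y\lambda)(s_0+s_1\lambda+\cdots+s_m\lambda^m)$, as a polynomial in $\lambda$, form a system of parameters. Steps 1, 3 and 4 apply with $a=xs_0$, $b=ys_m$, $c=xs_1+ys_0$ and $w=s_0s_mz^2$. The relation \eqref{relation} becomes $cw=a\cdot s_1s_mz^2+b\cdot s_0^2z^2$.
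\end{remark}

\section{Failure of small algebras in dimension three}
\label{SectionThree}

\subsection{An obstruction arising from norms}

In the quotients of $R$ that appear in Theorem \ref{three}, one has $pw\in(a,b)$, so the trace is of no use. We replace it by the norm of a power series. This is an elementary form of Bhatt's idea of taking traces on Witt vectors \cite{Bhatt}, as power series with constant term $1$ are the big Witt vectors. In this form the ring need not contain a field.

\begin{lemma}
\label{norm}
Let $(D,\fn)$ be a normal Noetherian local domain of dimension at least $3$ that has a small Cohen-Macaulay algebra. Suppose that its punctured spectrum $U$ is the union of nonempty open sets $U_1,U_2$, and let $\eta\in\cO(U_1\cap U_2)$. Then for some $N\ge1$ there are power series $\alpha\in1+\ep\,\cO(U_1)[[\ep]]$ and $\beta\in1+\ep\,\cO(U_2)[[\ep]]$ such that
$$
(1+\eta\ep)^N=\alpha\beta.
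$$
\end{lemma}

\begin{proof}
Let $T$ be a small Cohen-Macaulay algebra and $\mathcal T$ the associated sheaf of rings. Since $H^1(U,\mathcal T)=H^2_\fn(T)=0$, the Mayer-Vietoris sequence shows that every section of $\mathcal T$ on $U_1\cap U_2$ is the sum of a section on $U_1$ and a section on $U_2$. So we can recursively choose $F_n\in\mathcal T(U_1)$ and $G_n\in\mathcal T(U_2)$ with
$$
F_0=G_0=1,\qquad F_1+G_1=\eta,\qquad F_n+G_n=-\sum_{0<i<n}F_iG_{n-i}\quad(n\ge2).
$$
Let $K:=\Frac(D)$, $T_K:=T\otimes_DK$ and $N:=\dim_KT_K\ge1$. The series $F=\sum F_n\ep^n$ and $G=\sum G_n\ep^n$ satisfy $FG=1+\eta\ep$ in $T_K[[\ep]]$. Let $\alpha,\beta\in1+\ep K[[\ep]]$ be the determinants of multiplication by $F,G$ on this free $K[[\ep]]$-module of rank $N$. Then $\alpha\beta=(1+\eta\ep)^N$.

The commuting operators $F_n$ on $T_K$ can be triangularized simultaneously over an algebraic closure of $K$. So each coefficient of $\alpha$ is a polynomial over $\mathbb{Z}$ in their eigenvalues. For every $\fp\in U_1$, these eigenvalues are integral over $D_\fp$. By normality, the coefficients of $\alpha$ lie in $\bigcap_{\fp\in U_1}D_\fp=\cO(U_1)$. The same reasoning applies to $\beta$.
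\end{proof}

\subsection{An example arising from ordinary elliptic curves}

Take $d=4$ in Section \ref{SectionMain}, and choose $f$ so that $E$ is \textit{ordinary}, that is, Frobenius is injective on $H^1(E,\cO_E)$. This is possible because all but finitely many elliptic curves over $k$ are ordinary (\cite[V, \S\S3--4]{Silverman}), and a Weierstrass equation is a monic cubic in one of its variables.

The charts $x\neq0$ and $y\neq0$ cover $E$. Using the basis $1,z,z^2$ of $A$ over $k[x,y]$, one sees that the \v Cech class of $z^2/(xy)$ is nonzero. Hence $(z^2/(xy))^q\notin A[1/x]+A[1/y]$ for all $q=p^r$ with $r\ge0$. By the substitution $s=t=1$, it follows that
\begin{equation}
\label{ordinary}
\big(w/(ab)\big)^q\notin\overline S[1/a]+\overline S[1/b]\qquad(q=1,p,p^2,\ldots).
\end{equation}

\begin{proof}[Proof of Theorem \ref{three}]
Let $g$ be $\pi$ or $\pi-c$, and let $(D,\fn):=R/gR$. The initial form of $g$ in the domain $\gr_\fm(R)=\overline S[\Pi]$ is $\Pi$ or $\Pi-c$, and it generates the initial ideal of $gR$. So $\gr_\fn(D)=\overline S$, and $D$ is a three-dimensional normal domain by Theorem \ref{Krull}. If $g=\pi-c$, then $\pi=c\neq0$ in $D$, so $D$ has mixed characteristic. The $D$-module $\widehat M/g\widehat M$ is free over the three-dimensional regular ring $\widehat\Lambda/(g)$, so it is a small Cohen-Macaulay module.

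Suppose that $D$ has a small Cohen-Macaulay algebra. Let $U_1$ and $U_2$ be the complements in $\Spec(D)$ of the zero sets of $(xs,xt)$ and $(ys,yt)$. They cover the punctured spectrum, since $(a,b,c)D$ is $\fn$-primary. The element $\eta:=w/(ab)$ is regular on $U_1\cap U_2$, because
$$
\eta=\frac{(z\sigma)(z\sigma')}{(x\sigma)(y\sigma')}\qquad\text{for all }\sigma,\sigma'\in\{s,t\}.
$$
Lemma \ref{norm} gives $N\ge1$ and elements $\alpha_n\in D[1/a]$ and $\beta_n\in D[1/b]$ with
\begin{equation}
\label{recursion}
\alpha_n+\beta_n=\binom Nn\eta^n-\sum_{0<i<n}\alpha_i\beta_{n-i}\qquad(n\ge1).
\end{equation}

We pass to initial forms. As $\gr_\fn(D)$ is a domain, the $\fn$-adic order extends to a valuation $v$ of $\Frac(D)$. Every nonzero $\xi\in\Frac(D)$ has an initial form $\xi^*\in\Frac(\overline S)$, which is homogeneous of degree $v(\xi)$. If $\xi\in D[1/a]$, then $\xi^*\in\overline S[1/a]$, and likewise for $b$. Also $v(\eta)=0$ and $\eta^*=w/(ab)$.

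We claim that $v(\alpha_n),v(\beta_n)\ge0$ for all $n$. By induction and \eqref{recursion}, $v(\alpha_n+\beta_n)\ge0$. If either summand had negative value, then $\alpha_n^*=-\beta_n^*$ would be a nonzero element of negative degree in $\overline S[1/a]\cap\overline S[1/b]$. This contradicts \eqref{intersection}, and the claim follows.

We may therefore reduce \eqref{recursion} to the residue field of $v$. The residue $\overline\xi$ is $\xi^*$ if $v(\xi)=0$, and it is $0$ if $v(\xi)>0$. Write $N=qN'$, where $q$ is a power of $p$ and $p\nmid N'$. Modulo $p$, we have $\binom Nn\equiv0$ for $0<n<q$, and $\binom Nq\equiv N'$.

By induction, $\overline\alpha_n,\overline\beta_n\in k$ for $0<n<q$. Indeed, their sum lies in $k$ by \eqref{recursion}, so both are elements of degree zero in $\overline S[1/a]\cap\overline S[1/b]=\overline S$. The case $n=q$ of \eqref{recursion} now gives
$$
N'\big(w/(ab)\big)^q\in\overline\alpha_q+\overline\beta_q+k\subseteq\overline S[1/a]+\overline S[1/b],
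$$
which contradicts \eqref{ordinary}.
\end{proof}

Normal local domains of dimension at most two are Cohen-Macaulay, so the dimension in Theorem \ref{three} cannot be lowered. Our argument relies on the multiplication of $T$, and the mixed characteristic examples of \cite{AnghelChindea} begin in dimension four. Neither decides the following case of Hochster's conjecture.

\begin{Problem}
Is there a three-dimensional complete local domain of mixed characteristic with no small Cohen-Macaulay module?
\end{Problem}

\begin{thebibliography}{99}

\bibitem{Anghel}
C. Anghel, \textit{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{AnghelChindea}
C. Anghel and F. Chindea, \textit{Geometric obstructions to lim Cohen-Macaulay sequences}, arXiv:2611.41725.

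\bibitem{Bhatt}
B. Bhatt, \textit{On the non-existence of small Cohen-Macaulay algebras}, J. Algebra \textbf{411} (2014), 1--11; arXiv:1207.5413.

\bibitem{BH}
W. Bruns and J. Herzog, \textit{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Chen}
L. Chen, \textit{A local cohomology obstruction to small Cohen-Macaulay modules}, arXiv:2609.24142.

\bibitem{GW}
S. Goto and K.-i. Watanabe, \textit{On graded rings, I}, J. Math. Soc. Japan \textbf{30} (1978), 179--213.

\bibitem{Heitmann}
R. Heitmann, \textit{The plus closure in mixed characteristic}, J. Algebra \textbf{193} (1997), 688--708.

\bibitem{Hochster}
M. Hochster, \textit{Cohen-Macaulay modules}, Conference on Commutative Algebra, Lecture Notes in Math. \textbf{311}, Springer, 1973, 120--152.

\bibitem{OpenAI}
OpenAI, \textit{A complete local domain without a small Cohen-Macaulay module}, preprint (2026), \url{github.com/openai/math}.

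\bibitem{SS}
A. Sannai and A. K. Singh, \textit{Galois extensions, plus closure, and maps on local cohomology}, Adv. Math. \textbf{229} (2012), 1847--1861; arXiv:1104.0413.

\bibitem{ST}
K. Shimomoto and E. Tavanfar, \textit{On local rings without small Cohen-Macaulay algebras in mixed characteristic}, arXiv:2109.12700.

\bibitem{Silverman}
J. H. Silverman, \textit{The arithmetic of elliptic curves}, second edition, Springer, 2009.

\bibitem{ZS}
O. Zariski and P. Samuel, \textit{Commutative algebra, Vol. II}, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
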